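# A short proof of posterior contraction for gamma-driven stochastic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belomestny, Gugushvili, Schauer and Spreij showed that a histogram posterior for the $\lambda$-Hölder volatility of a gamma-driven SDE contracts at rate $n^{-\lambda/(2\lambda+1)}$. We give a one-page proof. It compares a posterior draw directly with the driving noise, through an exponential inequality in which the time spent in a bin cancels. We also correct the statement. The log-free rate holds in probability at each point, uniformly over points. If the supremum over points is taken inside the convergence in probability, as originally printed, a factor $\sqrt{\log n}$ is necessary and sufficient, and we find its exact constant.

## 1. Setting and results

### The model

Let $L$ be a gamma process with respect to a filtration $(\mathcal F_t)$, with Lévy measure $\nu(dz)=\alpha z^{-1}e^{-\beta z}\,dz$ on $(0,\infty)$. Write $\mathrm{Gamma}(a)$ for the gamma law with shape $a$ and rate $1$. Its moment generating function is $(1-s)^{-a}$ for $s<1$, and $\beta L_t\sim\mathrm{Gamma}(\alpha t)$.

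Let $\sigma$ be measurable, locally bounded and bounded below by a positive constant. Let $X=X^n$ be any weak solution of
$$dX_t=\tfrac1n\,\sigma(X_{t-})\,dL_t,\qquad X_0=0 .$$
A solution exists and is unique in law when $\sigma$ has at most linear growth [2]. Its paths increase strictly to infinity.

Fix $b>0$ and take $0=b_0<\dots<b_K=b$. The bins are $B_1=[0,b_1]$ and $B_k=(b_{k-1},b_k]$ for $k\ge2$. Put $\bar\sigma=\sup_{[0,b]}\sigma$ and
$$\tau_k=\inf\{t:X_t\ge b_k\},\qquad S_k=\alpha(\tau_k-\tau_{k-1}),\qquad D_k=n\beta(X_{\tau_k}-X_{\tau_{k-1}}).$$

We observe $X$ up to time $\tau_K$ and model $\sigma$ by $\xi=\sum_k\xi_k\mathbf 1_{B_k}$, with independent inverse gamma priors $\xi_k\sim\mathrm{IG}(\alpha_k,\beta_k)$. Under the posterior $\Pi_n$, the $\xi_k$ are independent with laws $\mathrm{IG}(S_k+\alpha_k,D_k+\beta_k)$. This formula is from [1] and is rederived in the Appendix. A posterior draw can therefore be realised on an enlarged probability space as
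$$\xi_k=\frac{D_k+\beta_k}{G_k},\qquad G_k\mid\mathcal F_\infty\sim\mathrm{Gamma}(S_k+\alpha_k).\tag{1}$$
We write $\mathbb P$ for the joint law of the data and the draw, so that $\mathbb E\,\Pi_n(\xi_k\in A)=\mathbb P(\xi_k\in A)$.

Let $0<\lambda\le1$ and $r_n=n^{-\lambda/(2\lambda+1)}$.

**Assumption (H).** The volatility satisfies $|\sigma(x)-\sigma(y)|\le H|x-y|^\lambda$. The bins have common width $h=b/K\asymp n^{-1/(2\lambda+1)}$. The prior satisfies $\max_k(\alpha_k+\beta_k)=O(1/r_n)$.

The first two conditions are those of [1]. The third, which allows any bounded prior parameters, makes explicit a restriction that [1] uses tacitly. Some restriction is needed, since a very large $\beta_k$ swamps the data in (1).

### The known result

The main theorem of Belomestny, Gugushvili, Schauer and Spreij [1, Theorem 16] states that, for every $m_n\to\infty$,
$$\sup_{x\in[0,b]}\Pi_n\big(|\xi(x)-\sigma(x)|>m_nr_n\big)\to0\quad\text{in probability}.\tag{2}$$
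Their Theorem 11 gives the rate $n^{-1/2}$ when $\sigma$ is constant on fixed bins. A separate proposition gives a minimax lower bound, which we do not revisit. This line of work is surveyed in [3]. I know of no other proof of these contraction theorems.

The proof of (2) in [1] has four stages:

1. an overshoot bound, from the joint law of undershoot and overshoot (Lemmas 6 and 12);
2. two-sided bounds on the law of the time spent in a bin (Lemma 13);
3. a central limit argument for that time (Proposition 14);
4. two-sided estimates of the posterior bias and variance (Lemma 15).

The exceptional events in the last stage depend on the bin. Each has small probability, but their union is not controlled. The argument therefore addresses convergence in probability *uniformly in $x$*, which is statement (3) below.

### What is new

**Theorem 1.** *Assume (H).*

*(a) For every $m_n\to\infty$, however slowly,*
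$$\sup_{x\in[0,b]}\mathbb E\,\Pi_n\big(|\xi(x)-\sigma(x)|>m_nr_n\big)\to0.\tag{3}$$

*(b) There is a constant $C$ such that, if $m_n\ge C\sqrt{\log n}$, then*
$$\mathbb E\,\Pi_n\Big(\sup_{x\in[0,b]}|\xi(x)-\sigma(x)|>m_nr_n\Big)\to0 .$$
*In particular, (2) holds for such $m_n$.*

Part (a) is the theorem of [1] in its correct form, and our main contribution is its proof. Stages 2–4 are replaced by one exponential inequality, (6) below, and stage 1 takes a few lines. No passage time is estimated, and no limit theorem or posterior mean or variance is used. The same proof gives part (b), an explicit finite-sample bound, and the piecewise constant theorem.

Read literally, (2) is false for slowly growing $m_n$. The next theorem locates the exact boundary.

**Theorem 2.** *Assume (H), and put*
$$\rho_n=\sqrt{\frac{2\bar\sigma^3\log K}{n\beta h}}\asymp r_n\sqrt{\log n}.$$
*Then, in probability,*
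$$\sup_{x\in[0,b]}\Pi_n\big(|\xi(x)-\sigma(x)|>\theta\rho_n\big)\longrightarrow\begin{cases}0,&\theta>1,\\ 1,&0<\theta<1.\end{cases}$$

For example, with $m_n=\log\log n$ the left side of (2) tends to $1$ for every admissible $\sigma$. Theorem 2 is not used in the proof of Theorem 1.

### Tools and credit

The proof of Theorem 1 uses two textbook facts.

* **Optional stopping** [5, §II.3]. If $M$ is a positive càdlàg martingale and $T\le T'$ are finite stopping times, then $\mathbb E[M_{T'}\mid\mathcal F_T]\le M_T$.
* **The compensation formula** [4, Ch. 4]. For predictable $f\ge0$, with the sum taken over the jump times of $L$,
$$\mathbb E\sum_t f(t,\Delta L_t)=\mathbb E\int_0^\infty\!\!\int f(t,z)\,\nu(dz)\,dt.$$

Applying Markov's inequality to a stopped exponential martingale is a classical idea; see Wald [6] and the survey [7]. Stopped likelihood ratios are used to bound posterior mass in bandit problems in [8]. The idea of controlling the overshoot comes from [1], and compensation is the standard way to study overshoots [4, Ch. 5]. Logarithmic factors in supremum-norm rates are familiar from other models [9].

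## 2. Proof of Theorem 1

We first show that $X$ is unlikely to jump far into a bin.

**Lemma 3.** *For $0\le k\le K$ and $y\ge0$, we have $\mathbb P(X_{\tau_k}>b_k+y)\le e^{-n\beta y/\bar\sigma}$.*

*Proof.* The tail $\bar\nu(z)=\nu((z,\infty))$ satisfies $\bar\nu(z+w)\le e^{-\beta w}\bar\nu(z)$ for $z,w\ge0$, because the density of $\nu$ does. Let $J_y$ count the times $t$ with $X_{t-}\le b_k$ and $X_t>b_k+y$. The event in the lemma implies $J_y\ge1$, and $J_0\le1$ because $X$ increases. By compensation,
$$\mathbb EJ_y=\mathbb E\int_0^\infty\mathbf 1_{\{X_{t-}\le b_k\}}\,\bar\nu\Big(\frac{n(b_k+y-X_{t-})}{\sigma(X_{t-})}\Big)dt\le e^{-n\beta y/\bar\sigma}\,\mathbb EJ_0\le e^{-n\beta y/\bar\sigma}.\qquad\square$$

The next bound holds for every $n$, every partition and all prior parameters. It does not need (H).

**Proposition 4.** *Let $u_k=n\beta(b_k-b_{k-1})/(2\bar\sigma)$ and $\omega_k=\sup_{B_k}\sigma-\inf_{B_k}\sigma$. For $0<\varepsilon\le\frac12$,*
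$$\mathbb E\,\Pi_n\Big(\sup_{x\in B_k}|\xi_k-\sigma(x)|>4\omega_k+\frac{4\beta_k}{u_k}+6\bar\sigma\varepsilon\Big)\le3\exp(\alpha_k\varepsilon-u_k\varepsilon^2).$$

*Proof.* Let $U_k=\beta(L_{\tau_k}-L_{\tau_{k-1}})$ be the noise used in crossing the bin. For $\tau_{k-1}<t\le\tau_k$ we have $X_{t-}\in B_k$. Since $L$ increases, the SDE gives
$$U_k\inf_{B_k}\sigma\le D_k\le U_k\sup_{B_k}\sigma.\tag{4}$$
In view of (1), we want to show that $U_k$ is large and that $U_k/G_k$ is close to $1$.

*The noise is large.* If $X_{\tau_{k-1}}$ does not exceed the midpoint of $B_k$, then $U_k\ge D_k/\bar\sigma\ge u_k$. So Lemma 3 gives $\mathbb P(U_k<u_k)\le e^{-u_k}$.

*The ratio is close to one.* For $q>0$, the process $q^{\alpha t}e^{(1-q)\beta L_t}$ is a positive martingale. Optional stopping at $\tau_{k-1}\le\tau_k$ gives
$$\mathbb E\big[q^{S_k}e^{(1-q)U_k}\big]\le1.\tag{5}$$
By (1), $\mathbb E[e^{(1-1/q)G_k}\mid\mathcal F_\infty]=q^{S_k+\alpha_k}$. Substituting this into (5) eliminates the time $S_k$:
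$$\mathbb E\exp\big\{(q-1)(G_k/q-U_k)\big\}\le q^{\alpha_k}.\tag{6}$$

For $q=1+\varepsilon$, the exponent is at least $\varepsilon^2U_k$ when $G_k\ge q^2U_k$. For $q=1-\varepsilon$, it is at least $\varepsilon^2U_k$ when $G_k\le q^2U_k$. In both cases $q^{\alpha_k}\le e^{\alpha_k\varepsilon}$. By Markov's inequality, the event
$$U_k\ge u_k,\qquad(1-\varepsilon)^2<G_k/U_k<(1+\varepsilon)^2$$
fails with probability at most $e^{-u_k}+2e^{\alpha_k\varepsilon-u_k\varepsilon^2}\le3e^{\alpha_k\varepsilon-u_k\varepsilon^2}$.

On this event, $U_k/G_k\le4$ and $|U_k/G_k-1|\le6\varepsilon$. By (1) and (4), every $x\in B_k$ then satisfies
$$|\xi_k-\sigma(x)|\le\frac{U_k}{G_k}\Big|\frac{D_k+\beta_k}{U_k}-\sigma(x)\Big|+\sigma(x)\Big|\frac{U_k}{G_k}-1\Big|\le4\omega_k+\frac{4\beta_k}{u_k}+6\bar\sigma\varepsilon.\qquad\square$$

*Proof of Theorem 1.* Replacing $m_n$ by $\min(m_n,r_n^{-1/2})$, we may assume that $m_nr_n\to0$. Take $\varepsilon=m_nr_n/(7\bar\sigma)$. Under (H), uniformly in $k$,
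$$u_k\asymp r_n^{-2},\qquad\omega_k+\beta_k/u_k=O(r_n),\qquad\alpha_k\varepsilon=O(m_n).$$
So there is $c>0$, not depending on the sequence $(m_n)$, such that for large $n$ Proposition 4 gives
$$\max_k\ \mathbb E\,\Pi_n\Big(\sup_{x\in B_k}|\xi_k-\sigma(x)|>m_nr_n\Big)\le3e^{-cm_n^2}.$$
This proves (a). Summing over the $K=o(n)$ bins proves (b), with $C=c^{-1/2}$. $\square$

**Two further consequences of Proposition 4.**

* Suppose that the bins and the prior are fixed and that $\sigma$ is constant on each bin. Then $\omega_k=0$ and $u_k\asymp n$, so the proof above applies with $r_n=n^{-1/2}$. This is Theorem 11 of [1].
* Suppose that $\sigma$ is $\lambda$-Hölder, the prior parameters are bounded, and $h\asymp(\log n/n)^{1/(2\lambda+1)}$. Take $\varepsilon$ to be a large multiple of $h^\lambda$ and sum over the bins. This gives contraction in the supremum norm at rate $(\log n/n)^{\lambda/(2\lambda+1)}$.

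## 3. Proof of Theorem 2

This section settles the literal statement (2). The point is that the largest of the $K$ standardised crossing times has size $\sqrt{2\log K}$.

Put
$$N=n\beta h,\qquad\ell=\sqrt{2\log K},\qquad\sigma_k=\min_{[b_{k-1},b_k]}\sigma,\qquad v_k=\frac N{\sigma_k},\qquad Z_k=\frac{v_k-S_k}{\sqrt{v_k}}.$$
Then $v_k\asymp N\asymp r_n^{-2}$, $\ell\asymp\sqrt{\log n}$ and $\rho_n=\bar\sigma^{3/2}\ell/\sqrt N$. Also $\omega_k=O(N^{-1/2})$ and $\alpha_k+\beta_k=O(\sqrt N)$. Throughout, $n$ is large, and all error bounds are deterministic and uniform in $k$. Fix $\eta\in(0,1)$.

Let $\Omega_n$ be the event that $n\beta(X_{\tau_k}-b_k)\le\sqrt N$ for all $k$. By Lemma 3,
$$\mathbb P(\Omega_n^c)\le Ke^{-\sqrt N/\bar\sigma}\to0.$$
On $\Omega_n$, the definition of $D_k$ and (4) give
$$D_k=N+O(\sqrt N),\qquad U_k=v_k+O(\sqrt N).\tag{7}$$

**Step 1. With probability tending to one, $\max_k|Z_k|\le(1+\eta)\ell$.**

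Let $z=(1+\eta)\ell$. Apply (5) with $q=e^s$ and $s=\pm z/\sqrt{v_k}$. On $\Omega_n$, by (7) and Taylor expansion, the logarithm of the random variable in (5) is
$$sS_k-(e^s-1)U_k=\mp zZ_k-\tfrac12z^2+O(z).$$
Markov's inequality gives
$$\mathbb P\big(\Omega_n\cap\{|Z_k|\ge z\}\big)\le2e^{-z^2/2+O(z)}=K^{-(1+\eta)^2+o(1)}.$$
Summing over $k$ proves the claim.

**Step 2. With probability tending to one, some $k$ has both $\sigma_k\ge(1-\eta)\bar\sigma$ and $Z_k\ge(1-\eta)\ell$.**

Now let $z=(1-\eta)\ell$ and $t_k=v_k-z\sqrt{v_k}$. By the strong Markov property of $L$, the variable
$$W_k=\beta\big(L_{\tau_{k-1}+t_k/\alpha}-L_{\tau_{k-1}}\big)$$
is $\mathrm{Gamma}(t_k)$ and independent of $\mathcal F_{\tau_{k-1}}$. If $S_k>t_k$, then $X$ is still below $b_k$ at time $\tau_{k-1}+t_k/\alpha$, and the SDE forces $\sigma_kW_k<N$. Hence $W_k\ge v_k$ implies $S_k\le t_k$, that is, $Z_k\ge z$.

Stirling's formula gives $\Gamma(t)\le3t^{t-1/2}e^{-t}$ for $t\ge1$. Also $\log(1+w)\ge w-w^2/2$ for $w\ge0$. So the $\mathrm{Gamma}(t)$ density at $y\ge t$ is at least
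$$\frac{\sqrt t}{3y}\exp\Big(-\frac{(y-t)^2}{2t}\Big).$$
Take $t=t_k$ and integrate over $[v_k,v_k+\sqrt{v_k}]$. This gives
$$\mathbb P(Z_k\ge z\mid\mathcal F_{\tau_{k-1}})\ge\frac14\exp\Big(-\frac{(z+1)^2v_k}{2t_k}\Big)\ge p_n,$$
for a deterministic $p_n=K^{-(1-\eta)^2+o(1)}$.

By continuity of $\sigma$, there is $\delta>0$ such that at least $\delta K$ indices satisfy $\sigma_k\ge(1-\eta)\bar\sigma$. Each $Z_k$ is $\mathcal F_{\tau_k}$-measurable. By successive conditioning, the probability that $Z_k<z$ for all these indices is at most $(1-p_n)^{\delta K}$. This tends to zero because $Kp_n\to\infty$.

**Step 3. The posterior follows $Z_k$.**

Fix data in $\Omega_n$ for which the conclusions of Steps 1 and 2 hold. The posterior mean and variance of $G_k$ both equal $S_k+\alpha_k=O(N)$. By Chebyshev's inequality, for each $k$,
$$\Pi_n\big(|G_k-S_k-\alpha_k|>\sqrt{\ell N}\big)=O(1/\ell).$$
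Outside this event, (1) and (7) give
$$\xi_k=\frac{N+O(\sqrt N)}{v_k-Z_k\sqrt{v_k}+O(\sqrt{\ell N})}=\sigma_k\Big(1+\frac{Z_k}{\sqrt{v_k}}\Big)+O\big(\sqrt{\ell/N}\big).$$
Thus, for each $k$ and $x\in B_k$, with posterior probability $1-O(1/\ell)$,
$$\frac{\xi(x)-\sigma(x)}{\rho_n}=\Big(\frac{\sigma_k}{\bar\sigma}\Big)^{3/2}\frac{Z_k}{\ell}+O(\ell^{-1/2}).$$

By Step 1, the main term has absolute value at most $1+\eta$ for every $k$. By Step 2, it is at least $(1-\eta)^{5/2}$ for some $k$.

If $\theta>1$, choose $\eta$ with $1+\eta<\theta$. The supremum in Theorem 2 is then $O(1/\ell)$. If $\theta<1$, choose $\eta$ with $(1-\eta)^{5/2}>\theta$. The supremum is then at least $1-O(1/\ell)$. Both bounds hold on events whose probability tends to one. $\square$

## Appendix: the posterior formula

Let $Y$ be a gamma process with shape parameter $\alpha$ and rate $1$. Tilting its law by the martingale $q^{\alpha t}e^{(1-q)Y_t}$ changes the rate to $q$, as the moment generating functions of the increments show. The same expression gives the density at any stopping time that is finite under both laws. This is the Esscher transform [4, §3.3].

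When the volatility is the step function $\xi$, the process $n\beta X$ moves on $(\tau_{k-1},\tau_k]$ as a gamma process with shape parameter $\alpha$ and rate $1/\xi_k$. By the strong Markov property, the conditional densities of these pieces multiply. The likelihood relative to $\xi\equiv1$ is therefore
$$\prod_k\xi_k^{-S_k}e^{(1-1/\xi_k)D_k}.$$
The prior density is proportional to $\prod_k\xi_k^{-\alpha_k-1}e^{-\beta_k/\xi_k}$. Multiplying the two gives independent $\mathrm{IG}(S_k+\alpha_k,D_k+\beta_k)$ laws, which is (1).
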